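\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\wsec}{\overline{\sec}}
\newcommand{\Hess}{\operatorname{Hess}}
\newenvironment{nproof}[1][Proof.]{\noindent\textit{#1}}{\hfill Q.E.D.\bigskip}

\allowdisplaybreaks

\title{\Large The Soul Theorem for Nonnegative Weighted Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wylie's weighted sectional curvature is defined on Riemannian manifolds with density. It has been an open question what becomes of the soul theorem for this curvature. We answer it with no assumption on the density. A complete open manifold with nonnegative weighted sectional curvature is diffeomorphic either to a product $X\times\R$ or to the normal bundle of a compact soul. The first alternative cannot be narrowed, since the open manifolds with complete metrics of positive weighted sectional curvature are exactly the products $X\times\R$. Under an additional condition at infinity, we show that a soul always exists and extend Perelman's theorem on the soul conjecture.

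\bigskip
\noindent
{\bf Keywords:} weighted sectional curvature, soul theorem, Gromoll-Meyer theorem, Busemann function\\
{\bf MR(2020) subject classification:} 53C20, 53C21
\end{abstract}

\section{Introduction}

The topology of complete open manifolds with nonnegative sectional curvature is described by three classical theorems. Gromoll and Meyer \cite{GM} proved that such a manifold is diffeomorphic to $\R^n$ when the curvature is positive. Cheeger and Gromoll \cite{CG} proved that in general it is the normal bundle of a compact submanifold, called a soul. Perelman \cite{Pe} proved that the soul is a point as soon as the curvature is positive at one point.

Our subject is the form these theorems take on a \textit{weighted manifold} $(M,g,\vp)$, that is, a Riemannian manifold together with a smooth function $\vp$. The \textit{weighted sectional curvature} of an orthonormal pair $u,v$ was defined by Wylie \cite{Wy1} as
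\begin{equation}\label{WSEC}
\wsec_\vp(u,v):=\sec(u,v)+\Hess\vp(u,u)+d\vp(u)^2 .
\end{equation}
Much of comparison geometry has been extended to it by Kennard, Wylie and Yeroshkin \cite{Wy1,KW,KWY}. The extension of the soul theorem is recorded as an open question in the recent paper of Xu \cite{Xu}, which also contains the closest result. Xu assumes that $M$ is \textit{proper} in the sense of Shen \cite{Sh}, which means that the Busemann function
\[
b_p(x):=\lim_{t\to\infty}\big[t-d(x,S(p,t))\big]
\]
tends to infinity with $x$, where $S(p,t)$ is the distance sphere. He also assumes a growth condition on $e^\vp$. If $\wsec_\vp\ge0$ everywhere and $\wsec_\vp>0$ outside a compact set, his theorem then shows that $M$ is contractible.

In this paper we first drop both assumptions. Manifolds are connected, and completeness refers to $g$ unless another metric is named. We prove the following.

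\begin{thm}\label{SOUL}
Let $(M,g,\vp)$ be a complete open weighted manifold with $\wsec_\vp\ge0$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $M$ is diffeomorphic to $X\times\R$ for some manifold $X$.
\item[(b)] $M$ is diffeomorphic to the normal bundle of a compact totally umbilic submanifold $S$ without boundary, and $(S,g|_S,\vp|_S)$ has nonnegative weighted sectional curvature.
\end{enumerate}
\end{thm}

For instance, no choice of density gives a complete metric with $\wsec_\vp\ge0$ on the Whitehead manifold, or on $\mathbf{CP}^2\#\mathbf{CP}^2$ with a point removed. The next theorem is the counterpart of the Gromoll-Meyer theorem. It also shows that nothing more can be said about $X$ in (a).

\begin{thm}\label{POS}
For an open manifold $M$ of dimension at least two, the following are equivalent.
\begin{enumerate}
\item[(a)] There are a complete metric $g$ and a function $\vp$ on $M$ with $\wsec_\vp>0$.
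\item[(b)] There are a complete metric $g$ and a function $\vp$ with $\wsec_\vp\ge0$ on $M$ and $\wsec_\vp>0$ outside a compact set.
\item[(c)] $M$ is diffeomorphic to $X\times\R$ for some manifold $X$.
\end{enumerate}
\end{thm}

Thus the word-for-word analogue of the soul theorem is false. By Remark \ref{EXAMPLE}, it remains false if $\int e^{-2\vp}dt=\infty$ along every ray, which is the kind of completeness used in the weighted splitting theorem \cite{Wy2}. Under stronger conditions at infinity, all three classical conclusions hold.

\begin{thm}\label{PROPER}
Let $(M,g,\vp)$ be a complete open weighted manifold with $\wsec_\vp\ge0$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\vp$ is bounded above and $M$ is proper;
\item[(ii)] $|\nabla\vp|\le\eta(d(p,\cdot))$ for some $p\in M$ and some nonincreasing integrable function $\eta$ on $[0,\infty)$.
\end{enumerate}
Then Theorem \ref{SOUL}(b) holds, with $S$ totally convex for the metric $e^{-2\vp}g$. If moreover all weighted sectional curvatures at one point are positive, then $M$ is diffeomorphic to $\R^n$.
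\end{thm}

When $\vp$ is constant, Theorem \ref{PROPER} reduces to the theorems of Cheeger-Gromoll and Perelman. We do not know whether boundedness of $\vp$ alone can replace (i) or (ii).
\bigskip

The starting point is the proof by Shen and Zhao \cite{SZ} of a Gromoll-Meyer theorem for Finsler manifolds. In their second variation formula, the difference of two connections produces a boundary term, the $T$-curvature. They move this term under the integral and absorb it into a weighted curvature. The Busemann function is then convex up to an error which vanishes with its first derivative. We follow this plan with the Levi-Civita connections of $g$ and $h=e^{-2\vp}g$. For these connections, the second variation identity and the symmetry between $g$ and $h$ are due to Wylie \cite{Wy1}, and the resulting Hessian comparison is in \cite{KWY}.

Two difficulties arise which are absent from \cite{SZ}. First, the estimate contains an error $1/s$, where $s$ is a weighted length which may stay bounded along a ray. We observe that $s$ must be large for one of the two metrics, and we exchange them when necessary. Second, the rays belong to one metric and the convexity to the other, so the usual proof that sublevel sets are compact breaks down. We therefore carry out the construction of Cheeger and Gromoll with noncompact convex sets, in the spirit of the work of Greene and Shiohama on convex functions \cite{GS1,GS2}.

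\section{Preliminaries}

Throughout the paper $h:=e^{-2\vp}g$. Geodesics, distances, gradients and convexity refer to $g$ unless $h$ is indicated. Angles are the same for both metrics.

Let $g_0$ be a metric and $\alpha,\beta$ be positive functions. Put $g=\alpha^{-2}g_0$ and $\vp=\log(\beta/\alpha)$, so that $h=\beta^{-2}g_0$. For $g_0$-orthonormal vectors $u,v$, the formulae for a conformal change give
\begin{equation}\label{BILINEAR}
\alpha^{-2}\,\wsec_\vp(\alpha u,\alpha v)=\sec(u,v)+\frac{\Hess\beta(u,u)}{\beta}+\frac{\Hess\alpha(v,v)}{\alpha}-\frac{\langle\nabla\alpha,\nabla\beta\rangle}{\alpha\beta},
\end{equation}
where the right side is computed with $g_0$. This side is unchanged when $(\alpha,v)$ and $(\beta,u)$ are interchanged. We recover Wylie's symmetry \cite[Proposition 2.1]{Wy1}: \textit{$(M,g,\vp)$ has nonnegative (or positive) weighted sectional curvature at a point if and only if $(M,h,-\vp)$ does.} Passing from one of these to the other will be called \textit{exchanging $g$ and $h$}.

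By (\ref{WSEC}), the condition $\wsec_\vp\ge0$ passes to submanifolds which are totally geodesic for $g$. By symmetry, it also passes to those which are totally geodesic for $h$.
\bigskip

Let $g$ be complete. A nonempty set $C\subset M$ is \textit{totally convex} if it contains every geodesic segment whose endpoints lie in $C$. We use the following facts about closed totally convex sets. The first three are from \cite[\S1]{CG}. For the last one, which only uses a local upper curvature bound, see \cite{Wa,Sha}.
\begin{enumerate}
\item[(C1)] $C$ is the closure of a connected, embedded, totally geodesic submanifold $N$ which is open in $C$. We call $N$ the \textit{interior} of $C$, and put $\partial C:=C\setminus N$ and $\dim C:=\dim N$.
\item[(C2)] A geodesic segment from a point of $N$ to a point of $C$ lies in $N$, except possibly for its final point.
\item[(C3)] For each $q\in\partial C$, some vector in $T_qM$ makes an acute angle with every geodesic from $q$ to a point of $N$.
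\item[(C4)] For each compact $K\subset M$ there are $\e_0,A>0$, independent of $C$, with the following property. For $\e<\e_0$, the nearest point projection onto $C$ is well defined on $\{x\in K\mid d(x,C)\le\e\}$, and it multiplies lengths of curves in this set by at most $1+A\e^2$.
\end{enumerate}

For a locally Lipschitz function $f$, the \textit{generalized gradient} $\partial f(x)$ is the convex hull of all limits of $\nabla f(x_i)$, where $x_i\to x$ are points of differentiability \cite{Cl}. It is compact and depends upper semicontinuously on $x$. Along a smooth curve $\gamma$ we have $(f\circ\gamma)'\le\max_{\xi\in\partial f}g(\xi,\gamma')$ almost everywhere.

A smooth function $\underline u$ \textit{supports} a function $u$ at $t$ if $\underline u\le u$ near $t$, with equality at $t$. In \cite{SZ}, first order errors are removed by composing with a convex function, which needs strictly positive curvature. We use the following maximum principle instead.

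\begin{lem}\label{MAXP}
Let continuous functions $u_i:[0,a]\to\R$ converge uniformly to $u$, and let $\Lambda\ge0$ and $\e_i\to0$. Suppose that at each $t\in(0,a)$ the function $u_i$ is supported by some $\underline u$ with
\[
\underline u''(t)\ge-\e_i-\Lambda|\underline u'(t)| .
\]
Put $\lambda=\Lambda+1$. If $u(a)\le u(0)$, then
\begin{equation}\label{PSEUDO}
u(t)\le u(0)-\big[u(0)-u(a)\big]\,\omega(t),\qquad \omega(t):=\frac{e^{\lambda t}-1}{e^{\lambda a}-1}.
\end{equation}
\end{lem}

\begin{nproof}
For $\delta>0$ let $v(t)=u(0)+2\delta-[u(0)-u(a)+\delta]\,\omega(t)$. Then $v>u$ at both endpoints, and $v''+\Lambda|v'|\le-\delta\omega'(0)$. If $u>v$ somewhere, then $u_i-v$ has an interior maximum for large $i$. At such a point $\underline u'=v'$ and $\underline u''\le v''$, so $\e_i\ge\delta\omega'(0)$. This is impossible for large $i$. Hence $u\le v$, and we let $\delta\to0$.
\end{nproof}

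\begin{Def}
Let $N$ be the interior of a closed totally convex set. A locally Lipschitz function $f:N\to\R$ is called pseudoconvex if, for every unit speed geodesic $\sigma:[0,a]\to N$ with $f(\sigma(a))\le f(\sigma(0))$, the function $u=f\circ\sigma$ satisfies (\ref{PSEUDO}) with $\lambda=1+3\max_\sigma|\nabla\vp|$.
\end{Def}

By (C2) and (\ref{PSEUDO}), the nonempty sublevel sets of a pseudoconvex function are totally convex. Such a function also has no critical points other than minima, in the following strong sense.

\begin{lem}\label{DESCENT}
Let $f:N\to\R$ be pseudoconvex, and let $x\in N$ satisfy $f(x)>\inf f$. Then there is $v\in T_xN$ such that $g(v,\xi)<0$ for all $\xi\in\partial f(x)$, and $v$ makes an acute angle with every geodesic from $x$ to a point of $\{f<f(x)\}$.
\end{lem}

\begin{nproof}
Let $\sigma:[0,a]\to N$ be such a geodesic, with unit speed. At least one exists, by completeness and (C2). Let $x_i\to x$ be points of differentiability of $f$, and choose unit speed geodesics $\sigma_i:[0,a]\to N$ which start at $x_i$ and converge to $\sigma$. By (\ref{PSEUDO}), the numbers $g(\nabla f(x_i),\sigma_i'(0))$ are bounded above by a negative constant for large $i$. Hence $g(\xi,\sigma'(0))<0$ for all $\xi\in\partial f(x)$. In particular $0\notin\partial f(x)$.

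Let $\xi_0$ be the shortest vector of $\partial f(x)$. Then $g(\xi,\xi_0)\ge|\xi_0|^2>0$ for all $\xi\in\partial f(x)$, so $v=-\xi_0$ has both properties.
\end{nproof}

\section{The Weighted Second Variation}

Assume $\wsec_\vp\ge0$. Let $N$ be a totally geodesic submanifold of $(M,g)$, possibly $M$ itself. Let $c:[0,l]\to N$ be a unit speed geodesic of $(N,h)$. Primes on vector fields along $c$ denote covariant derivatives in $(N,h)$, and $R^h$ is the curvature tensor of $(N,h)$. Put
\[
y(t):=e^{-\vp(c(t))},\qquad s(t):=\int_0^t y^{-2},\qquad \bar R:=R^h(\cdot,c')c'+\frac{y''}{y}\,\mathrm{Id}.
\]
On unit vectors normal to $c'$, the quadratic form of $\bar R$ is the weighted sectional curvature of $(N,h,-\vp)$. Hence $\bar R\ge0$ on these vectors. The $g$-length of $c$ is $L_g(c)=\int_0^ly^{-1}$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
s(l)\ge\frac{L_g(c)^2}{l}.
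\end{equation}
This inequality takes the place of a hypothesis on $\vp$.

Let $\sigma$ be a unit speed $g$-geodesic in $N$ with $\sigma(0)=c(0)$. Write $\sigma'(0)=w+\tau c'(0)$ with $w\perp c'(0)$. Let $E$ be the field along $c$ with $E'=0$ and $E(0)=w/y(0)$, so that $|E|_h=|w|_g\le1$. For a smooth function $j$ with $j(0)=1$, set
\[
V:=jyE+\tau\Big(1-\frac tl\Big)c',\qquad H(\e,t):=\exp^g_{c(t)}\big(\e V(t)\big).
\]
Then $H(\e,0)=\sigma(\e)$. Let $L(\e)$ be the $h$-length of $H(\e,\cdot)$.

\begin{lem}\label{SECVAR}
We have $L'(0)=-\tau$ and, with $\nabla\vp$ evaluated at $c(0)$,
\[
L''(0)\le|w|_g^2\int_0^ly^2j'^2\,dt-\int_0^lj^2y^2\,h(\bar RE,E)\,dt+3|\nabla\vp|\,|\tau| .
\]
\end{lem}

\begin{nproof}
The first assertion is the first variation formula. The curves $H(\cdot,t)$ are $g$-geodesics, so their acceleration in $(N,h)$ at $\e=0$ is $-2d\vp(V)V+|V|_h^2\nabla^h\vp$. The second variation formula therefore reads
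\[
L''(0)=\int_0^l\Big[\big((jy)'\big)^2|E|_h^2-j^2y^2h\big(R^h(E,c')c',E\big)\Big]dt+T(l)-T(0),
\]
where
\[
T:=-2d\vp(V)\,h(V,c')+|V|_h^2\,d\vp(c').
\]
The term $T$ plays the part of the $T$-curvature in \cite{SZ}. Since $d\vp(c')=-y'/y$,
\[
T(l)-T(0)=-|E|_h^2\int_0^l(j^2yy')'\,dt+2\tau\,d\vp(\sigma'(0))-\tau\,d\vp(\tau c'(0)).
\]
The vectors $\sigma'(0)$ and $\tau c'(0)$ have $g$-norm at most one, so the last two terms add up to at most $3|\nabla\vp||\tau|$. The lemma now follows from the identity
\begin{equation}\label{SQUARE}
\big((jy)'\big)^2=y^2j'^2+(j^2yy')'-j^2yy''.
\end{equation}
\end{nproof}

We shall use two choices of $j$.
\begin{enumerate}
\item[(a)] If $j\equiv1$, then $V(l)\perp c'(l)$ and
\begin{equation}\label{FREE}
L''(0)\le3|\nabla\vp|\,|L'(0)|.
\end{equation}
\item[(b)] If $j=1-s/s(l)$, then the endpoint $c(l)$ is fixed and
\begin{equation}\label{FIXED}
L''(0)\le\frac{|w|_g^2}{s(l)}-\int_0^lj^2y^2\,h(\bar RE,E)\,dt+3|\nabla\vp|\,|L'(0)|.
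\end{equation}
\end{enumerate}

\section{Proof of Theorem \ref{SOUL}}

In this section $g$ is complete and $\wsec_\vp\ge0$. We construct pseudoconvex functions and pass repeatedly to their minimum sets. The two alternatives of the theorem correspond to the two ways in which this process can end.

\subsection{Two pseudoconvex functions}

Let $C$ be a closed totally convex set with interior $N$, and suppose that $(N,h)$ is incomplete. By (C2), this is always so when $\partial C\ne\emptyset$. A curve in $N$ is \textit{divergent} if it eventually leaves each compact subset of $N$. For $x\in N$, let $D(x)$ be the infimum of the $h$-lengths of divergent curves in $N$ starting at $x$. The function $D$ is finite, positive, and $1$-Lipschitz on $(N,h)$.

\begin{prop}\label{DIST}
The function $f=-D$ is pseudoconvex and has no local maximum. For $a<0$, the set $\{f\le a\}$ is closed in $M$.
\end{prop}

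\begin{nproof}
By (C2), $D(x)\to0$ when $x$ tends to a point of $\partial C$. This gives the last assertion.

Fix $x\in N$ and put $l=D(x)$. Suppose the exponential map of $(N,h)$ at $x$ were defined on the closed ball of radius $l$. It would then be defined on a slightly larger closed ball. By the proof of the Hopf-Rinow theorem, the metric ball of that larger radius would be compact, contrary to the definition of $D$. Hence there is a divergent unit speed geodesic $c:[0,l)\to(N,h)$ starting at $x$. It satisfies $D(c(t))=l-t$, so $f$ has no local maximum.

Let $\sigma$ be a unit speed geodesic in $N$ with $\sigma(0)=x$. By Lemma \ref{MAXP}, it suffices to find, for every $\delta>0$, a function supporting $f\circ\sigma$ at $0$ with
\begin{equation}\label{GOAL}
\underline u''(0)\ge-\delta-3|\nabla\vp|\,|\underline u'(0)|.
\end{equation}

\textit{Case 1: $c$ has infinite $g$-length.} By (\ref{CS}), $s(t)\to\infty$ as $t\to l$. Apply (\ref{FIXED}) to $c|_{[0,t]}$. Following the varied curve and then the rest of $c$, we see that $D(\sigma(\e))\le L(\e)+l-t$, with equality at $\e=0$. For $t$ close to $l$ this gives (\ref{GOAL}).

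\textit{Case 2: $c$ has finite $g$-length.} Since $g$ is complete, $c(t)$ converges to a point $q\in\partial C$. The orthogonal projection $\Pi$ onto $TN$ is $g$-parallel along $c$, and
\[
\nabla^g_{c'}c'=2d\vp(c')c'-|c'|_g^2\,\Pi\nabla\vp .
\]
Thus $(c,c',\Pi)$ solves a smooth differential equation over $M$ and stays in a compact set, so it extends smoothly to $t=l$. So does $E$, which solves a linear equation with coefficients depending smoothly on $(c,c',\Pi)$.

We claim that no geodesic from $q$ to a point of $N$ is orthogonal to $c'(l)$. Let $B$ be a small convex ball about $q$. For $z\in N\cap B$, let $N_z$ be the image under $\exp_z$ of the ball in $T_zN$ of radius $2\operatorname{diam}B$. This is a smooth submanifold. By (C2) it contains $C\cap B$, and $N\cap B$ is open in it. It follows that $c'(l)\in T_qN_z$, and that $\exp_q^{-1}$ maps $N\cap B$ onto an open subset of $T_qN_z$. If the claim fails, we can therefore choose $z\in N\cap B$ so that $v=\exp_q^{-1}z$ satisfies $h(v,c'(l))>0$.

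Fix $b>0$ with $|c'(l)-bv|_h<1$. For small $\rho>0$, the point $z_\rho=\exp_q(-b\rho v)$ lies on the geodesic from $z$ through $q$, hence in $N_z$. It can be joined to $c(l-\rho)$ by a path in $N_z\cap B$ of $h$-length
\[
\rho\,|c'(l)-bv|_h+o(\rho)<\rho=D(c(l-\rho)).
\]
Such a path cannot leave $N$, so $z_\rho\in N$. Then (C2), applied to the geodesic from $z$ to $z_\rho$, gives $q\in N$. This contradiction proves the claim.

Now form the variation $H$ in $M$ on all of $[0,l]$, with $j\equiv1$. The computation in Lemma \ref{SECVAR} is valid pointwise for $t<l$, and all terms are smooth up to $t=l$. Hence (\ref{FREE}) holds. By the claim, $H(\e,l)\notin N$.

Fix a small $\e$. Let $[0,t_1)\subset[0,l)$ be the largest initial interval on which $\e V(t)$ lies in the domain of the exponential map of $(N,g)$, which is an open set. If $t_1<l$, then $H(\e,t_1)\notin N$, since otherwise $\e V(t_1)$ would lie in this domain by (C2). So in all cases $H(\e,\cdot)|_{[0,t_1)}$ is a divergent curve in $N$. Thus $D(\sigma(\e))\le L(\e)$, and $\underline u=-L$ satisfies (\ref{GOAL}).
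\end{nproof}

If $h$ is incomplete on $M$, the proposition applies with $C=M$. The other case is covered by a function of Busemann type.

\begin{prop}\label{HORO}
Suppose that $M$ is open and that both $g$ and $h$ are complete. After exchanging $g$ and $h$ if necessary, there is a pseudoconvex function $f:M\to\R$ with no local maximum.
\end{prop}

\begin{nproof}
Fix $p\in M$ and a divergent sequence $z_i$. After passing to a subsequence and possibly exchanging $g$ and $h$, we have $d_h(p,z_i)\le d_g(p,z_i)$ for all $i$. After passing to a further subsequence, the functions
\[
f_i:=d_h(p,z_i)-d_h(\cdot,z_i)
\]
converge locally uniformly to a locally Lipschitz function $f$. The maximum of $f$ on the closed $h$-ball of radius $\rho$ about $x$ is $f(x)+\rho$, so $f$ has no local maximum.

For a minimal $h$-geodesic $c:[0,l]\to M$ from $x$ to $z_i$, the inequality (\ref{CS}) gives
\[
s(l)\ge\frac{d_g(x,z_i)^2}{d_h(x,z_i)}\longrightarrow\infty,
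\]
uniformly for $x$ in compact sets. For a geodesic $\sigma$ through $x$, the function $d_h(p,z_i)-L$ from (\ref{FIXED}) supports $f_i\circ\sigma$. By Lemma \ref{MAXP}, $f$ is pseudoconvex.
\end{nproof}

\subsection{Two topological lemmas}

\begin{lem}\label{PRODUCT}
Let $f:N\to\R$ be pseudoconvex, and suppose that $\{f\le f(x)\}$ is closed in $M$ for every $x\in N$. If $f$ has no minimum, then $N$ is diffeomorphic to $X\times\R$ for some manifold $X$.
\end{lem}

\begin{nproof}
Fix $p\in N$. Choose points $z_j\in N$ and numbers $a_j>f(z_j)$ with $a_j\to\inf f$. The sets
\[
Z_j:=\{x\in N\mid f(x)\ge a_j,\ d(p,x)\ge j\}
\]
form a locally finite family of closed subsets of $N$. We ask for a smooth vector field $Y$ on $N$ such that
\begin{enumerate}
\item[(a)] $g(Y(x),\xi)<0$ for all $x\in N$ and $\xi\in\partial f(x)$;
\item[(b)] at each $x\in Z_j$, $Y$ makes an acute angle with all minimal geodesics from $x$ to $z_j$.
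\end{enumerate}
By Lemma \ref{DESCENT} these conditions can be met at any one point. They are convex, and by upper semicontinuity they persist near that point. A partition of unity therefore produces $Y$. After multiplying by a positive function, we may assume that $Y$ is complete. By (a), $f$ decreases along the flow, at a rate bounded away from zero on compact sets. In particular the flow is a free action of $\R$.

We show that this action is proper. Let $K\subset N$ be compact, and choose $j$ with $a_j<\min_Kf$ and $K\subset B(p,j)$. Consider an orbit segment with both endpoints in $K$. On it we have $a_j\le f\le\max_Kf$. By (b), the distance to $z_j$ decreases whenever the segment is outside $B(p,j)$. Hence the segment stays in
\[
\{f\le\max\nolimits_Kf\}\cap\overline B\big(z_j,\,d(z_j,p)+j\big),
\]
which is a compact subset of $N$. Its duration is therefore bounded in terms of $K$.

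It follows that the orbit space $X$ is a manifold and that $N\to X$ is a principal $\R$-bundle. Every such bundle is trivial.
\end{nproof}

The second lemma recognizes a normal bundle. It involves no curvature assumption, and its proof is given in the appendix.

\begin{lem}\label{BUNDLE}
Let $N$ be an embedded submanifold without boundary, not necessarily closed, of a complete Riemannian manifold $M$. Suppose that each compact subset of $N$ lies in a set $C'\subset N$ which is closed in $M$ and has the following property:
\begin{enumerate}
\item[$(*)$] for each $x\in M\setminus C'$, some vector in $T_xM$ makes an acute angle with every geodesic from $x$ to a point of $C'$.
\end{enumerate}
Then $M$ is diffeomorphic to the normal bundle of $N$.
\end{lem}

\subsection{Proof of Theorem \ref{SOUL}}\label{CHAIN}

\begin{nproof}[Proof of Theorem \ref{SOUL}.]
We use induction on $\dim M$, the case of dimension one being clear.

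Put $C_0=N_0=M$. Let $f_0$ be given by Proposition \ref{DIST} if $h$ is incomplete, and by Proposition \ref{HORO} otherwise. A possible exchange of $g$ and $h$ does not affect the conclusion of the theorem, and $g$ is still complete after it.

Suppose that $C_i$, its interior $N_i$, and $f_i:N_i\to\R$ have been defined. If $f_i$ attains a minimum, let $C_{i+1}\subset N_i$ be its minimum set. This set is closed and totally convex. Since $f_i$ has no local maximum, $\dim C_{i+1}<\dim C_i$. If $\partial C_{i+1}\ne\emptyset$, let $f_{i+1}$ be the function of Proposition \ref{DIST} on $N_{i+1}$. The process ends at some index $k$ in one of two ways:
\begin{enumerate}
\item[(A)] $f_k$ has no minimum;
\item[(B)] $k\ge1$ and $\partial C_k=\emptyset$.
\end{enumerate}

We claim that in both cases $M$ is diffeomorphic to the normal bundle of $N_k$. In case (A) let $C'$ be any of the sets $\{f_k\le f_k(z)\}$ with $z\in N_k$, and in case (B) let $C'=C_k$. Given $x\notin C'$, let $i\le k$ be the largest index with $x\in C_i$. Then $C'\subset N_i$. If $x\in\partial C_i$, property $(*)$ holds at $x$ by (C3). If $x\in N_i$, then $f_i<f_i(x)$ on $C'$, and $(*)$ holds at $x$ by Lemma \ref{DESCENT}. The claim follows from Lemma \ref{BUNDLE}.

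A vector bundle over $X\times\R$ is the product of a vector bundle over $X$ with $\R$. So alternative (a) holds for $M$ whenever it holds for $N_k$. By Lemma \ref{PRODUCT}, this settles case (A).

In case (B), $N_k$ is a complete totally geodesic submanifold of smaller dimension, with nonnegative weighted sectional curvature. If it is compact, we take $S=N_k$. Otherwise we apply the induction hypothesis to it. It remains to consider the case where $N_k$ is diffeomorphic to the normal bundle of a submanifold $S\subset N_k$ as in (b). Then $S$ is totally umbilic in $M$. Moreover $M$ is diffeomorphic to the sum of the normal bundle of $S$ in $N_k$ and the restriction to $S$ of the normal bundle of $N_k$. Here we use that the diffeomorphisms can be taken to be the identity on $S$, as noted at the end of the appendix. This sum is the normal bundle of $S$ in $M$.
\end{nproof}

\section{Proof of Theorem \ref{POS}}

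\begin{nproof}[Proof of Theorem \ref{POS}.]
It is clear that (a) implies (b).

Assume (b), and let $f_0:M\to\R$ be the function of Section \ref{CHAIN}. We show that $f_0$ is not constant on any unit speed geodesic $\sigma:[-a,a]\to M$.

In both constructions, $f_0\circ\sigma$ is a uniform limit of functions $u_i$ whose support functions come from (\ref{FIXED}). For Proposition \ref{DIST} only Case 1 occurs, and we take $u_i=f_0\circ\sigma$. The curves $c$ used there are minimal $h$-geodesics starting on $\sigma$, and $L_g(c)$ and $s(l)$ tend to infinity with $i$, uniformly along $\sigma$.

Choose $p$ and $R$ so that $\sigma\subset B(p,R)$ and $\wsec_\vp>0$ on the compact shell $\overline B(p,R+1)\setminus B(p,R)$. Until $c$ first leaves $B(p,R+1)$, its $h$-length is at most the $h$-diameter of that ball. Hence $s$ is uniformly bounded on this part of $c$, and $j\ge\frac12$ there for large $i$. This part of $c$ crosses the shell, which takes an $h$-length bounded away from zero. So there are constants $\kappa,\Lambda>0$ such that, for large $i$,
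\[
\underline u''\ge\kappa|w|_g^2-\Lambda|\underline u'|=\kappa\big(1-e^{2\vp}\underline u'^2\big)-\Lambda|\underline u'|
\]
at the point of support. Suppose that $f_0\circ\sigma$ is constant, and let $\delta>0$. For large $i$, the function $u_i(t)-\delta t^2$ has an interior maximum. At that point $|\underline u'|\le2a\delta$ and $\underline u''\le2\delta$. For small $\delta$ this contradicts the last inequality.

The minimum set of $f_0$ is totally convex, so it is empty or a single point. In the first case (c) follows from Lemma \ref{PRODUCT}. In the second case $M$ is diffeomorphic to $\R^n$ by Section \ref{CHAIN}, and (c) holds as well.

Finally, assume (c). By \cite{Gr}, $X$ has a complete metric $g_X$ of bounded curvature, which we scale so that $\sec\ge-1$. On $X\times\R$ put
\[
g=dt^2+e^{2t}g_X,\qquad \mu=1+e^{-2t},\qquad \vp=3t-\tfrac32e^{-2t}.
\]
The metric $g$ is complete and has $\sec\ge-\mu$. Since $\vp'=3\mu$ and $\vp''+\vp'^2\ge-6\mu+9\mu^2\ge3\mu$,
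\begin{equation}\label{CONVEXY}
\Hess\vp+d\vp\otimes d\vp=(\vp''+\vp'^2)\,dt^2+\vp'e^{2t}g_X\ge3\mu\,g .
\end{equation}
Hence $\wsec_\vp\ge2\mu>0$, which is (a).
\end{nproof}

\begin{rem}\label{EXAMPLE}\rm
For every manifold $X$ there is a complete weighted metric on $X\times\R^2$ with $\wsec_\vp\ge0$ such that $\int e^{-2\vp}dt=\infty$ along every ray.

To see this, let $(W,g_W,\vp_W)$ be the weighted manifold $X\times\R$ just constructed. On $\R\times W$ apply (\ref{BILINEAR}) with
\[
g_0=dx^2+g_W,\qquad\alpha=\sqrt{1+x^2},\qquad\beta=e^{\vp_W}.
\]
Let $u_W$ be the component of $u$ along $W$. The first term on the right of (\ref{BILINEAR}) is at least $-\mu|u_W|^2$, and the second is at least $3\mu|u_W|^2$ by (\ref{CONVEXY}). The third is nonnegative and the fourth vanishes. So $\wsec_\vp\ge0$.

With $x=\sinh r$ we have $g=dr^2+g_W/\cosh^2r$, which is complete. By Clairaut's relation, $r$ is bounded along any geodesic which is not tangent to $\partial_r$. The points of such a geodesic at times $0$ and $T$ can be joined through the level $r=\log T$ by a path of length $O(\log T)$, so it is not a ray. Along the remaining geodesics, $e^{-2\vp}$ is a constant multiple of $\cosh^2r$.
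\end{rem}

\section{Proof of Theorem \ref{PROPER}}

We first reduce (ii) to (i). The argument is of the kind used for manifolds of asymptotically nonnegative curvature \cite{Ka}.

\begin{lem}\label{DECAY}
In Theorem \ref{PROPER}, assumption (ii) implies assumption (i).
\end{lem}

\begin{nproof}
Clearly $\vp$ is bounded. Put $r=d(p,\cdot)$ and $m(r)=\frac1r\int_0^rt\eta(t)\,dt$. Then $m$ is bounded, $r\eta(r)\le2m(r)$, and $\int_0^\infty m(r)\frac{dr}r=\int_0^\infty\eta<\infty$.

Let $c:[0,r]\to M$ be a minimal unit speed $g$-geodesic from $p$. Apply (\ref{SQUARE}) to its index form, now with $y=e^{\vp\circ c}$ and $j(t)$ proportional to $\int_0^ty^{-2}$. This gives the comparison of \cite{KWY}, in the barrier sense:
\[
\Hess r\le\left[d\vp(c'(r))+\Big(\int_0^re^{2\vp(c(r))-2\vp(c(t))}dt\Big)^{-1}\right](g-dr^2).
\]
By Jensen's inequality, the integral is at least $re^{-2m(r)}$. Hence $\Hess(r^2/2)\le(1+Am(r))\,g$ for some constant $A$.

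Let $c_1,c_2$ be minimal unit speed geodesics from $p$, and put $\delta(r)=d(c_1(r),c_2(r))$. Suppose that $0<\delta(r)\le r$, and let $\sigma:[0,\delta]\to M$ be a minimal geodesic from $c_1(r)$ to $c_2(r)$. Along $\sigma$ the distance to $p$ lies in $[r/2,3r/2]$, where $m\le4m(2r)$. So $\rho=\frac12d(p,\sigma)^2$ satisfies $\rho''\le Q:=1+4Am(2r)$. Since $\rho(0)=\rho(\delta)$, we get $\rho(t)\ge\rho(0)-\frac Q2t(\delta-t)$. By the first variation formula, both $-g(c_1'(r),\sigma'(0))$ and $g(c_2'(r),\sigma'(\delta))$ are at most $Q\delta/(2r)$. The upper right derivative of $\delta$ is therefore at most $Q\delta/r$.

We integrate this inequality from $r=0$. There is a constant $A'$ such that
\[
\delta(r)\le A'\,|c_1'(0)-c_2'(0)|\,r
\]
whenever $|c_1'(0)-c_2'(0)|<1/A'$.

Let $x_i$ be a divergent sequence and $r_i=d(p,x_i)$. Along a subsequence, minimal geodesics from $p$ to $x_i$ converge to a ray $c$. Then $b_p(x_i)\ge r_i-d(x_i,c(r_i))=r_i-o(r_i)$. Thus $M$ is proper.
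\end{nproof}

\begin{nproof}[Proof of Theorem \ref{PROPER}.]
We may assume (i). Then $h$ is complete. \textit{We now exchange $g$ and $h$.} So for the rest of the proof both metrics are complete, $\vp$ is bounded below, and the Busemann function $b_p$ of $h$ tends to infinity.

\textit{Step 1: the soul.} Since $s(l)\ge e^{2\inf\vp}\,l$, the proof of Proposition \ref{HORO} applies to the functions $t-d_h(\cdot,S(p,t))$, where $S(p,t)$ is the $h$-sphere. It shows that $f_0=b_p$ is pseudoconvex and has no local maximum. We start the process of Section \ref{CHAIN} with this function. The sets $C_1,C_2,\dots$ are compact, so the process ends in case (B) with a compact totally convex submanifold $S=C_k$. This proves the first assertion.

\textit{Step 2: a $1$-Lipschitz retraction $P:(M,g)\to S$.} We use Sharafutdinov's construction \cite{Sha}. Let $f=f_i$, where $i<k$. For $i\ge1$ extend $f$ by zero to $\partial C_i$. By continuity, (\ref{PSEUDO}) still holds for geodesics from $\partial C_i$ to $N_i$. The sets $C^a=\{f\le a\}$ are compact and totally convex.

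Fix values $\min f<a_0<a_1$ of $f$. By (\ref{PSEUDO}), $f$ decreases at a uniform rate along minimal geodesics from $C^{a_1}\setminus C^{a_0}$ to a minimum point. So for $a_0\le a'<a\le a_1$, the set $C^a$ lies within distance $O(a-a')$ of $C^{a'}$. Divide $[a_0,a_1]$ into $J$ equal parts, and compose the nearest point projections between consecutive sublevel sets. By (C4), this is a retraction $C^{a_1}\to C^{a_0}$ with Lipschitz constant $(1+O(J^{-2}))^J$, which tends to $1$. Let $J\to\infty$, then $a_0\to\min f$, and for $i=0$ also $a_1\to\infty$. The Arzel\`a-Ascoli theorem gives a $1$-Lipschitz retraction $C_i\to C_{i+1}$. Let $P$ be the composition of these maps.

\textit{Step 3: rigidity.} Suppose that $\dim S\ge1$. We adapt Perelman's argument \cite{Pe}, measuring lengths with $g$ but leaving $S$ along $h$-geodesics.

For an $h$-unit normal vector $\nu$ at $x\in S$, let $c_\nu(t)=\exp^h_x(t\nu)$. Let $\gamma$ be a unit speed $g$-geodesic in $S$ with $\gamma(0)=x$. Extend $\nu$ to the $h$-unit field $\nu(u)$ along $\gamma$ for which $e^{-\vp}\nu$ is $g$-parallel. Put
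\[
\Gamma(u,t)=c_{\nu(u)}(t),\qquad Z=y^{-1}\partial_u\Gamma,\qquad y=e^{-\vp\circ\Gamma}.
\]
The field $\partial_u\Gamma$ is a normal Jacobi field of $h$ along $c_{\nu(u)}$, with initial derivative $\nabla^h_{\gamma'}\nu=-d\vp(\nu)\gamma'$. Hence
\begin{equation}\label{JACOBI}
(y^2Z')'+y^2\bar RZ=0,\qquad Z'(0)=0,\qquad|Z|_h=|\partial_u\Gamma|_g .
\end{equation}
We claim that for all $\nu$, $\gamma$ and $t\ge0$,
\begin{equation}\label{RIGID}
P(c_\nu(t))=x\qquad\text{and}\qquad Z'(t)=0.
\end{equation}
This holds at $t=0$ and is a closed condition. So it suffices to assume it on $[0,l]$ and to prove it on some interval $[l,l+r_0]$.

Since $S$ is compact, there is $r_0>0$ such that the Riccati equation
\[
U'+y^{-2}U^2+y^2\bar R=0,\qquad U(l)=0
\]
has a symmetric solution on $[l,l+r_0]$ along every $c_\nu$. We have $U\le0$, and $y^2Z'=UZ$ by (\ref{JACOBI}). Therefore $|\partial_u\Gamma|_g\le1$ on this interval. Define
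\[
F(r):=\max_\nu d\big(x,P(c_\nu(l+r))\big),\qquad0\le r\le r_0,
\]
where $x$ is the foot point of $\nu$. The function $F$ is Lipschitz and $F(0)=0$. Let $2u_0$ be the injectivity radius of $S$, and shrink $r_0$ so that $F<u_0$. Distances in $S$ and in $M$ agree, because $S$ is totally convex.

Suppose that $F(r)>0$ is attained at $\nu$, and put $q=P(c_\nu(l+r))$. Let $\gamma$ be the continuation beyond $x=\gamma(0)$ of the minimal geodesic from $q$ to $x$. Then $d(q,\gamma(u_0))=F(r)+u_0$. Since $\partial_u\Gamma\perp\partial_t\Gamma$, the curve
\[
u\mapsto\Gamma\big(u,\ l+r-\e u/u_0\big),\qquad0\le u\le u_0,
\]
has $g$-length at most $u_0+O(\e^2)$. Its image under $P$ starts at $q$ and ends within distance $F(r-\e)$ of $\gamma(u_0)$. Hence
\[
F(r)\le F(r-\e)+O(\e^2).
\]
So $F'\le0$ almost everywhere on $\{F>0\}$, and $F\equiv0$.

Consequently $P(\Gamma(u,t))=\gamma(u)$ for $t\in[l,l+r_0]$. Since $P$ is $1$-Lipschitz, this forces $|Z|_h\equiv1$. Then $h(UZ,Z)=0$, and $U\le0$ gives $Z'=y^{-2}UZ=0$. This proves (\ref{RIGID}).

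By (\ref{JACOBI}) and (\ref{RIGID}), $\bar RZ=0$ along every $c_\nu$. Since $h$ is complete, every point of $M$ lies on some $c_\nu$. So some weighted sectional curvature vanishes at every point. If they are all positive at one point, $S$ must therefore be a point, and $M$ is diffeomorphic to $\R^n$.
\end{nproof}

\section*{Appendix}

We prove Lemma \ref{BUNDLE} by an engulfing argument in the manner of Stallings \cite{St}.
\bigskip

\begin{nproof}
Let $\Omega\subset M$ be an open tubular neighborhood of $N$, identified with the normal bundle $\pi:\Omega\to N$. We first show that, for compact sets $K\subset\Omega$ and $A\subset M$, there is a diffeomorphism of $M$ which fixes $K$ pointwise and maps $A$ into $\Omega$.

Enlarge $K$ so that it is nonempty and invariant under the fiberwise contractions of $\Omega$. Choose $C'\supset\pi(K)$ as in the lemma, a point $p\in C'$, and a ball $B=B(p,R)$ containing $A\cup K$. Write $\rho=d(\cdot,C')$. Since $C'\cap\overline B$ is a compact subset of $\Omega$, there is $\delta>0$ with
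\[
\overline B\cap\{\rho\le2\delta\}\subset\Omega .
\]
The flow of a suitably cut off radial field of $\Omega$ gives a diffeomorphism $\Psi$ of $M$, compactly supported in $\Omega\cap B$, with $\Psi(K)\subset\{\rho<\delta\}$.

By $(*)$ and a partition of unity, there is a smooth vector field on $M\setminus C'$ which makes an acute angle with all minimal geodesics to $p$ and with all minimal geodesics to $C'$. Multiply it by a nonnegative compactly supported function which vanishes on $\{\rho\le\delta\}$ and is positive on $\overline B\cap\{\rho\ge2\delta\}$. The resulting flow increases neither $d(p,\cdot)$ nor $\rho$. It decreases $\rho$ at a uniform rate on $\overline B\cap\{\rho\ge2\delta\}$. So at a large time it is a diffeomorphism $\Phi$ which fixes $\{\rho\le\delta\}$ and maps $\overline B$ into $\Omega$. The map $\Psi^{-1}\circ\Phi\circ\Psi$ has the required properties.

Let $A_i$ and $K_i'$ be compact exhaustions of $M$ and $\Omega$. We construct diffeomorphisms $e_i$ of $M$ and increasing compact sets $K_i\subset\Omega$ such that, for $i\ge1$,
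\[
K_i\supset K_i',\qquad e_i(K_i)\supset A_i,\qquad e_i=e_{i-1}\ \text{on}\ K_{i-1}.
\]
Start with $e_0=\mathrm{id}$ and any compact $K_0\subset\Omega$. Given $e_i$ and $K_i$, choose a diffeomorphism $\Theta$ which fixes $K_i$ and maps $e_i^{-1}(A_{i+1})$ into $\Omega$. Put
\[
e_{i+1}=e_i\circ\Theta^{-1},\qquad K_{i+1}=K_i\cup K'_{i+1}\cup e_{i+1}^{-1}(A_{i+1}).
\]
The maps $e_i$ stabilize on each compact subset of $\Omega$. Their limit $\Omega\to M$ is a bijective local diffeomorphism, hence a diffeomorphism. It is the identity on the compact set $K_0$, which may be prescribed.
\end{nproof}

\begin{thebibliography}{99}

\bibitem{CG} J. Cheeger and D. Gromoll, \textit{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972), 413--443.

\bibitem{Cl} F. H. Clarke, \textit{Generalized gradients and applications}, Trans. Amer. Math. Soc. \textbf{205} (1975), 247--262.

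\bibitem{Gr} R. E. Greene, \textit{Complete metrics of bounded curvature on noncompact manifolds}, Arch. Math. \textbf{31} (1978), 89--95.

\bibitem{GS1} R. E. Greene and K. Shiohama, \textit{Convex functions on complete noncompact manifolds: topological structure}, Invent. Math. \textbf{63} (1981), 129--157.

\bibitem{GS2} R. E. Greene and K. Shiohama, \textit{Convex functions on complete noncompact manifolds: differentiable structure}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 357--367.

\bibitem{GM} D. Gromoll and W. Meyer, \textit{On complete open manifolds of positive curvature}, Ann. of Math. \textbf{90} (1969), 75--90.

\bibitem{Ka} A. Kasue, \textit{A compactification of a manifold with asymptotically nonnegative curvature}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 593--622.

\bibitem{KW} L. Kennard and W. Wylie, \textit{Positive weighted sectional curvature}, Indiana Univ. Math. J. \textbf{66} (2017), 419--462.

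\bibitem{KWY} L. Kennard, W. Wylie and D. Yeroshkin, \textit{The weighted connection and sectional curvature for manifolds with density}, J. Geom. Anal. \textbf{29} (2019), 957--1001.

\bibitem{Pe} G. Perelman, \textit{Proof of the soul conjecture of Cheeger and Gromoll}, J. Differential Geom. \textbf{40} (1994), 209--212.

\bibitem{Sha} V. A. Sharafutdinov, \textit{The Pogorelov-Klingenberg theorem for manifolds homeomorphic to $\R^n$}, Siberian Math. J. \textbf{18} (1977), 649--657.

\bibitem{Sh} Z. Shen, \textit{On complete manifolds of nonnegative $k$th-Ricci curvature}, Trans. Amer. Math. Soc. \textbf{338} (1993), 289--310.

\bibitem{SZ} Z. Shen and R. Zhao, \textit{Finsler manifolds with positive weighted flag curvature}, arXiv preprint, March 2023.

\bibitem{St} J. Stallings, \textit{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

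\bibitem{Wa} R. Walter, \textit{On the metric projection onto convex sets in Riemannian spaces}, Arch. Math. \textbf{25} (1974), 91--98.

\bibitem{Wy1} W. Wylie, \textit{Sectional curvature for Riemannian manifolds with density}, Geom. Dedicata \textbf{178} (2015), 151--169.

\bibitem{Wy2} W. Wylie, \textit{A warped product version of the Cheeger-Gromoll splitting theorem}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6661--6681.

\bibitem{Xu} R. Xu, \textit{Positive weighted curvatures on compact manifolds with weighted convex boundary and proper manifolds}, arXiv:2609.30527 (2026).

\end{thebibliography}

\end{document}
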